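\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Define}[1]{\textbf{#1}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\rank}{\operatorname{rank}}

\title{Reachability in Bounded Time for Polynomial Control Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A discrete-time polynomial system updates its state by a polynomial function of the current state
and an input.  Sontag asked whether such a system, over an algebraically closed field and started
at an equilibrium, reaches all of its reachable states in a bounded number of steps.  We show that
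the answer is no over every algebraically closed field, and we find the least dimension of an affine
space that carries a counterexample.  We then show that in characteristic zero the \emph{dimension}
of the set of unreached states of a system on affine space does stabilize in bounded time.  The
bound is computable and depends only on the degree and the number of variables.  It also bounds the
time a controllable complex system needs to reach every state, and for unconstrained inputs this
holds on singular state spaces too.  So controllability of complex polynomial systems is decidable,
and is a constructible condition on the coefficients, as Kalman's rank condition is for linear
systems.
\end{abstract}

\section{Introduction}

\subsection{Outline}

One of the first things to ask about a control system is which states its inputs can steer it to.
For a linear system $x(t+1) = Ax(t) + Bu(t)$ on $k^n$, started at the origin, any state that can be
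reached at all can be reached in $n$ steps.  This is why controllability can be read off from the
rank of one matrix \cite{Kalman}.  For polynomial systems, whose algebraic theory goes back to
Sontag and Rouchaleau \cite{SR,Sontag79}, there is no such bound over the real numbers.  The system
$x(t+1) = x(t) + 1 - (1+u(t))^2$, started at the equilibrium $0$, reaches exactly the interval
$(-\infty,t]$ at time $t \ge 1$.  This example relies on the ordering of $\R$, and Sontag lists the
following as an open question \cite[Sec.~8.4]{Sontag26}: \emph{over an algebraically closed field,
is the reachable part of every polynomial system with an equilibrium initial state reachable in
bounded time?}

Our first goal is to answer this question, in the negative.  Our second goal is to find a correct
statement to put in its place, one that is strong enough to give a finite test for controllability.

The rest of this introduction states the results.  Section~\ref{counter} gives the counterexamples.
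Section~\ref{enclosures} describes, by a finite amount of data, how a system can move inside the
largest components of its unreached set.  Section~\ref{uniform} linearizes this description, deduces
the uniform bound, and compares it with earlier work.  Section~\ref{conclusions} lists what remains
open.

\subsection{Reachable states}

Throughout, $k$ is an algebraically closed field and topological words refer to the Zariski
topology.  Irreducible sets are nonempty.  The dimension of a set is that of its closure, and
$\dim \emptyset = -1$.

\begin{definition}
A \Define{system} consists of an irreducible closed set $X \subseteq k^n$ of states, a nonempty
closed set $U \subseteq k^m$ of inputs, a polynomial map $P \colon k^n \times k^m \to k^n$ with
$P(X \times U) \subseteq X$, and an initial state $x_0 \in X$.  It has \Define{degree at most $d$}
if $P$, $X$ and $U$ are given by polynomials of degree at most $d$.  It is an \Define{equilibrium
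system} if $U = k^m$ and $P(x_0,0) = x_0$.
\end{definition}

Sontag's question concerns equilibrium systems.  We allow other input sets because they cost little,
and reducible ones include systems that switch among finitely many modes.  Put
\[
R_0 = \{x_0\}, \qquad R_{t+1} = R_t \cup P(R_t \times U), \qquad R = \bigcup_t R_t .
\]
Each $R_t$ is constructible, by Chevalley's theorem.  The system is \Define{reachable in bounded
time} if $R = R_t$ for some $t$, and \Define{controllable} if $R = X$.  (The latter property is also
called complete reachability.)

\begin{theorem}\label{thm:no}
Over every algebraically closed field $k$ there is an equilibrium system with a single input and
$X = k^n$ that is not reachable in bounded time.  The least possible $n$ is $3$ if $k$ is algebraic
over a finite field, and $2$ otherwise.  Allowing more inputs does not lower these values.
\end{theorem}

\subsection{Unreached states}

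In the counterexamples, new states keep appearing inside a hyperplane without ever filling an open
part of it.  This leads us to measure the unreached states by their dimension,
\[
\delta_t = \dim (X \setminus R_t).
\]
The sequence $\delta_t$ is nonincreasing, so it is eventually constant.  But it may pause for a long
time and then drop again, and the difficulty is to tell when it has stopped for good.

\begin{theorem}\label{thm:bound}
There is a computable function $T = T(n,m,d)$ such that every system of degree at most $d$, over any
algebraically closed field of characteristic zero, has the following properties.
\begin{enumerate}
\item[(a)] If $X = k^n$, then $\delta_t = \delta_T$ for all $t \ge T$.
\item[(b)] If $U$ is irreducible and $R_t = X$ for some $t$, then $R_T = X$.
\end{enumerate}
\end{theorem}

No equilibrium is needed here, and $P$ need not be invertible or even dominant.

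\begin{corollary}\label{cor:decide}
Let $k = \C$, and suppose that $X = \C^n$ or that $U$ is irreducible.  Then a system of degree at
most $d$ is controllable if and only if $R_T = X$.  The controllable systems of this kind form a
constructible subset of the space of coefficients, defined over $\Q$, and controllability is
decidable when the coefficients are algebraic numbers.  If $X = \C^n$, then
$\dim(X \setminus R) = \delta_T$, so this dimension is computable as well.
\end{corollary}

By contrast, no algorithm decides whether \emph{one given} state is reachable.  Indeed, let $X$ be
the space of $3 \times 3$ matrices, let $x_0$ be the identity, and let a finite set of inputs act by
multiplication by integer matrices.  Reachability of $0$ is then the mortality problem, which
Paterson proved undecidable \cite{Paterson}.

\section{Systems that need unbounded time}\label{counter}

\subsection{Adjoining an equilibrium}

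Without an equilibrium there are obvious counterexamples, such as $y \mapsto y+1$ on $\C$.  The
equilibrium appears to rule these out, since it makes each $R_t$ the image of the irreducible space
$k^{mt}$.  However, any system on affine space with unconstrained inputs can be placed on the
boundary of an equilibrium system.

\begin{lemma}\label{lem:adjoin}
Let $Q \colon k^n \times k^m \to k^n$ be a system with $X = k^n$, $U = k^m$, initial state $0$ and
reachable sets $R_t$.  There is an equilibrium system on $k \times k^n$ with reachable sets
\[
R'_{t+1} = \big((k \setminus \{0\}) \times k^n\big) \cup \big(\{0\} \times R_t\big)
\qquad (t \ge 0).
\]
\end{lemma}

\begin{proof}
Use inputs $(u,v,w) \in k^m \times k \times k^n$, write $c = 1 + zv$, and take
\[
(z,y) \mapsto \Big(cz,\; c\,\big(Q(y,u) + z(w - Q(0,0))\big)\Big)
\]
with initial state $(1,0)$.  The zero input fixes this state.  When $z \neq 0$ the input $v$ gives
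$c$ any value we like.  The value $c = 0$ leads to $(0,0)$, while the other values, together with
$w$, lead to every state whose first coordinate is nonzero.  When $z = 0$ we have $c = 1$, and the
system follows $Q$ from then on.
\end{proof}

The new system has a dense reachable set, and it is observable if we use the state as the output.  So
adding these two hypotheses does not change the answer to Sontag's question.

\subsection{Small examples}

A single input is enough.  The next lemma is the existence part of Theorem~\ref{thm:no}.

\begin{lemma}\label{lem:examples}
There is a single-input equilibrium system on $k^3$ that is not reachable in bounded time.  If $k$
is not algebraic over a finite field, there is one on $k^2$, and there is a bilinear one
$x \mapsto (A + uB)x$ on $k^3$.
\end{lemma}

\begin{proof}
Write $c = 1 + zu$.  As before, $c$ is arbitrary when $z \ne 0$ and equals $1$ when $z = 0$.  For
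the first claim take
\[
(z,x,y) \mapsto (cz,\; x + c - 1,\; cxy + 1 - c), \qquad x_0 = (1,1,1).
\]
A trajectory can enter the plane $z = 0$ only with $c = 0$, so it arrives with $y = 1$.  Afterwards
it follows $(0,x,y) \mapsto (0,x,xy)$.  Thus each point of $R_t$ in this plane has $y = x^j$ for some
$j < t$.  On the other hand, if $a \neq -1$, then choosing $c = a+1$ and next $c = 0$ leads to
$(0,a,1)$, so $(0,a,a^t) \in R$.  Since $k$ is infinite we can choose $a \ne -1$ with $a^t \neq a^j$
for all $j < t$.  Hence $R \neq R_t$.

Now suppose $k$ is not algebraic over a finite field, and choose $\lambda \neq 0$ that is not a root
of unity.  The numbers $y_0 = 0$, $y_{j+1} = \lambda y_j + 1$ are distinct.  For the system
\[
(z,y) \mapsto \big(cz,\; c(\lambda y + 1 - z)\big), \qquad x_0 = (1,0),
\]
the points of $R_t$ on the line $z = 0$ are exactly the $(0,y_j)$ with $j < t$.

For the bilinear example let $y \in k^2$ and take
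\[
(z,y) \mapsto \big((1+u)z,\; (1+u)My - uzb\big), \qquad
M = \begin{pmatrix} \lambda & 1 \\ 0 & 1 \end{pmatrix}, \quad
b = \begin{pmatrix} 0 \\ 1 \end{pmatrix}, \quad x_0 = (1,0).
\]
A trajectory can enter the plane $z = 0$ only with $u = -1$, and it arrives on the line spanned by
$b$.  So the points of $R_t$ in this plane lie on the lines spanned by the vectors
$M^j b = (y_j,1)$ with $j < t$.  The point $(0,M^t b)$ is reachable and lies on none of them.
\end{proof}

\section{Enclosures}\label{enclosures}

In this section the characteristic is arbitrary.

\subsection{Routes}

\begin{definition}\label{def:enclosure}
Let $e \ge 0$.  An \Define{enclosure of dimension $e$} for a system consists of a nonempty finite
list of closed sets $S_i \subseteq X$ of dimension $e$, a finite list of irreducible closed sets
$U_j$ with union $U$, and a finite (possibly empty) list of irreducible closed sets
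$E_l \subseteq X$, called \Define{entrances}.  We require, for each $i$:
\begin{enumerate}
\item[(E1)] If $x_0 \in S_i$, then $x_0 \in E_l \subseteq S_i$ for some $l$.
\item[(E2)] If $(x,u) \in X \times U$ and $P(x,u) \in S_i$, then either
$P(x,u) \in E_l \subseteq S_i$ for some $l$, or $(x,u) \in S_h \times U_j$ for some $h,j$ with
$P(S_h \times U_j) \subseteq S_i$.
\end{enumerate}
\end{definition}

A \Define{route} of length $t \ge 0$ is a list of indices $l, i_0, j_1, i_1, \dots, j_t, i_t$ with
\[
E_l \subseteq S_{i_0}, \qquad
P(S_{i_{s-1}} \times U_{j_s}) \subseteq S_{i_s} \quad (1 \le s \le t).
\]
We say that it starts at $E_l$ and ends at $i_t$.  Applying the inputs in turn gives a map
\[
\Phi \colon E_l \times U_{j_1} \times \dots \times U_{j_t} \to S_{i_t}
\]
with irreducible domain.  The route is \Define{thin} if the image of $\Phi$ has dimension less than
$e$.  The enclosure is \Define{thin} if all its routes are.

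\begin{lemma}\label{lem:sound}
In any enclosure, each point of $R_t \cap S_i$ lies in the image of a route of length at most $t$
that ends at $i$.  If a thin enclosure of dimension $e$ exists, then $\delta_t \ge e$ for all $t$.
\end{lemma}

\begin{proof}
We induct on $t$, the case $t = 0$ being (E1).  A point of $S_i$ in $R_{t+1} \setminus R_t$ has the
form $P(x,u)$ with $x \in R_t$.  In the first case of (E2) a route of length $0$ suffices.  In the
second case $x \in R_t \cap S_h$, and we extend a route for $x$ by $j,i$.

There are finitely many routes of length at most $t$.  So in a thin enclosure
$\dim(R_t \cap S_i) < e$, and therefore $\dim(S_i \setminus R_t) = e$.
\end{proof}

We will recognize thin routes as follows.

\begin{lemma}\label{lem:dense}
Suppose an enclosure of dimension $e$ has $\dim(R_t \cap S_i) < e$ for all $t$ and $i$.  If
$R_s \cap E_l$ is dense in $E_l$ for some $s$, then every route starting at $E_l$ is thin.
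\end{lemma}

\begin{proof}
The set $(R_s \cap E_l) \times U_{j_1} \times \dots \times U_{j_t}$ is dense in the domain of
$\Phi$, and $\Phi$ maps it into $R_{s+t} \cap S_{i_t}$.
\end{proof}

\subsection{Finding thin enclosures}

Condition (E2) is a strong one.  It does not allow a special point of $S_h$ to pass into $S_i$ on
its own, except through an entrance.  The dimension theorem is what makes this condition attainable.

\begin{lemma}\label{lem:smooth}
Suppose $X = k^n$, let $C$ be the eventual value of the decreasing sequence of closed sets
$\overline{X \setminus R_t}$, and suppose $e = \dim C \ge 0$.  Then there is a thin enclosure in
which the $S_i$ are the $e$-dimensional components of $C$ and the $U_j$ are the components of $U$.
\end{lemma}

\begin{proof}
Choose $\tau$ with $\overline{X \setminus R_\tau} = C$.  For every $t$, the constructible set
$X \setminus R_t$ contains a dense open subset of $S_i$, so $\dim(R_t \cap S_i) < e$.  As entrances
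take the components of the sets $\overline{R_{\tau+1} \cap S_i}$.  Then (E1) holds, and once (E2) is
checked, all routes are thin by Lemma~\ref{lem:dense}.

For (E2), let $W$ be a component of $\{(x,u) \in k^n \times U_j : P(x,u) \in S_i\}$.  This set is
isomorphic to the intersection, in $k^n \times k^m \times k^n$, of the graph of $P$ over
$k^n \times U_j$ with $k^n \times k^m \times S_i$.  The graph is irreducible of dimension
$n + \dim U_j$, and the other set is irreducible of codimension $n - e$.  By the affine dimension
theorem \cite[Prop.~I.7.1]{Hartshorne},
\[
\dim W \ge e + \dim U_j .
\]
Let $V$ be the closure of the projection of $W$ to $k^n$.  It is irreducible and
$W \subseteq V \times U_j$, so $\dim V \ge e$.

If $V \subseteq C$, then $V = S_h$ for some $h$, and $W = S_h \times U_j$ by dimension.  This is the
second case of (E2).  Otherwise $V \setminus C$ is a dense open subset of $V$ contained in $R_\tau$.
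Its preimage is dense in $W$, so $P(W) \subseteq \overline{R_{\tau+1} \cap S_i}$.  This is the first
case.
\end{proof}

On a singular state space the dimension theorem can fail.  When $U$ is irreducible we can use the
weaker theorem on dimensions of fibers instead.  Call $Y \subseteq X$ \Define{invariant} if
$P(Y \times U) \subseteq Y$.

\begin{lemma}\label{lem:singular}
If $U$ is irreducible and $R_t \neq X$ for all $t$, then there is a thin enclosure.
\end{lemma}

\begin{proof}
We take $U$ itself as the only $U_j$.  If some state $b \neq x_0$ lies outside $P(X \times U)$, then
$\{b\}$, with no entrances, is a thin enclosure of dimension $0$.  Assume from now on that there is
no such state.

For a closed invariant set $Y$, let $C(Y)$ be the eventual value of
$\overline{X \setminus (R_t \cup Y)}$.  By hypothesis $C(\emptyset) \neq \emptyset$.  Choose $Y$ so
that $C(Y)$ is minimal among the nonempty sets of this form.  Let $e = \dim C(Y)$, and let
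$S_1, \dots, S_r$ be the $e$-dimensional components of $C(Y)$.  Then $S_i \not\subseteq Y$, and
$\dim(R_t \cap S_i) < e$ for all $t$.

We first show that $P$ permutes the $S_i$.  The set $S_i \setminus \{x_0\}$ is dense in $S_i$ and
lies in $P(X \times U)$.  So the preimage of $S_i$ in $X \times U$ has a component $W$ whose image is
dense in $S_i$.  Since $X \times U$ is irreducible, every component of every fiber of
$P \colon X \times U \to X$ has dimension at least $\dim U$ \cite[Ex.~II.3.22]{Hartshorne}.  Near a
general point of $W$ this fiber coincides with the fiber of $P|_W$, so $\dim W \ge e + \dim U$.

Let $V$ be the closure of the projection of $W$ to $X$.  Then $\dim V \ge e$, and
$V \not\subseteq Y$ because $Y$ is invariant.  If $V \not\subseteq C(Y)$, the dense open subset
$V \setminus (Y \cup C(Y))$ of $V$ lies in some $R_t$.  Then $R_{t+1} \cap S_i$ is dense in $S_i$,
which is impossible.  Hence $V = S_h$ for some $h$, and $W = S_h \times U$.  Thus each $S_i$ is the
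closure of $P(S_h \times U)$ for some $h$.  Different $i$ need different $h$, so there is a
permutation $\sigma$ with
\[
\overline{P(S_h \times U)} = S_{\sigma(h)} \qquad (1 \le h \le r).
\]

It follows that $Z = \bigcup_i S_i$ is invariant, and so is the closed set
\[
B = (Z \cap Y) \cup \bigcup_{i \ne i'} (S_i \cap S_{i'}),
\]
which has dimension less than $e$.  The set $C(Y \cup Z)$ lies in the union of the components of
$C(Y)$ of dimension less than $e$.  By minimality it is empty, so
$X \setminus (Y \cup Z) \subseteq R_\tau$ for some $\tau$.

As entrances take the components of the sets $\overline{R_{\tau+1} \cap S_i}$ and $B \cap S_i$.  Then
(E1) holds.  For (E2), suppose $P(x,u) \in S_i$.  If $x \notin Y \cup Z$, then
$P(x,u) \in R_{\tau+1}$.  If $x \in Y$, or if $x \in S_h$ with $\sigma(h) \neq i$, then
$P(x,u) \in B$.  What remains is $x \in S_h$ with $\sigma(h) = i$, the second case of (E2).
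Finally, routes starting at entrances of the first kind are thin by Lemma~\ref{lem:dense}, and the
others are thin because their images stay in $B$.
\end{proof}

\subsection{Low dimensions}

\begin{proof}[Proof of Theorem~\ref{thm:no}]
Given Lemma~\ref{lem:examples}, we must show that an equilibrium system on $k^n$ is reachable in
bounded time if $n \le 1$, or if $n = 2$ and $k$ is algebraic over a finite field.  It suffices to
find $t$ with $R \setminus R_t$ finite.

Each $R_t$ is an image of $k^{mt}$, so the sets $\overline{R_t}$ are irreducible.  As they increase,
they stabilize at some $Y$.  If $\dim Y \le 1$, then $Y \setminus R_t$ is finite for large $t$, and
we are done.  This covers $n \le 1$.

In the remaining case $Y = k^2$, so the set $C$ of Lemma~\ref{lem:smooth} has dimension at most $1$.
If $C$ is finite we are done.  Otherwise take the enclosure of dimension $1$ given by that lemma.
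The image of each route is irreducible of dimension $0$, so it is a single point, and in particular
each entrance is a point.  Choosing all inputs to be zero, we see that the image of each route lies
on the forward orbit of an entrance under $P(\cdot,0)$.  These finitely many orbits are finite, since
$P$ and the entrances are defined over a finite field.  By Lemma~\ref{lem:sound} each $R \cap S_i$ is
finite.  The rest of $C$ is finite too, and $R \setminus R_t \subseteq R \cap C$ for large $t$.
\end{proof}

\section{The uniform bound}\label{uniform}

From now on $k$ has characteristic zero.

\subsection{Linearizing along routes}

An enclosure is a finite object, but thinness is a condition on infinitely many routes.  To reduce
it to a finite condition we carry $e$ tangent vectors along with the state.  Define the
\Define{linearized system} by
\[
P^\sharp\big((x,\xi),(u,\eta)\big) =
\Big(P(x,u),\; \frac{\partial P}{\partial x}(x,u)\,\xi + \frac{\partial P}{\partial u}(x,u)\,\eta\Big),
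\qquad \xi \in k^{n \times e},\ \eta \in k^{m \times e}.
\]
A \Define{presentation} of an irreducible closed set $V \subseteq k^N$ is a list $f$ of polynomials
with zero set $V$, together with a polynomial $g$ that does not vanish identically on $V$.  Given a
presentation, put
\[
V^\sharp = \{(x,\xi) \in V \times k^{N \times e} : g(x) \neq 0,\ Df(x)\,\xi = 0\}.
\]

\begin{definition}
A \Define{certificate of dimension $e$} consists of an enclosure of dimension $e$, presentations of
its sets $E_l$ and $U_j$, and closed sets $\Gamma_i \subseteq k^n \times k^{n \times e}$, one for
each $S_i$, such that:
\begin{enumerate}
\item[(C1)] if $E_l \subseteq S_i$, then $E_l^\sharp \subseteq \Gamma_i$;
\item[(C2)] if $P(S_h \times U_j) \subseteq S_i$, then
$P^\sharp(\Gamma_h \times U_j^\sharp) \subseteq \Gamma_i$;
\item[(C3)] $\rank \xi < e$ for all $(x,\xi) \in \Gamma_i$.
\end{enumerate}
It has \Define{size at most $s$} if it involves at most $s$ sets, and each set or presentation is
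given by at most $s$ polynomials of degree at most $s$.
\end{definition}

\begin{lemma}\label{lem:certificate}
An enclosure is thin if and only if it is part of a certificate.
\end{lemma}

\begin{proof}
We use generic smoothness \cite[Sec.~III.10]{Hartshorne} in the following form.  For a morphism
$\Phi$ from an irreducible variety to $k^n$ in characteristic zero, the rank of $d\Phi$ at any smooth
point is at most the dimension of the image, with equality on a dense open set.

Given a route, let $\Phi^\sharp$ be the map on
$E_l^\sharp \times U_{j_1}^\sharp \times \dots \times U_{j_t}^\sharp$ obtained by iterating
$P^\sharp$.  By the chain rule it applies $\Phi$ to a point and $d\Phi$ to $e$ vectors at that point.

Suppose we have a certificate and a route that is not thin.  At a general point of the domain of
$\Phi$, none of the polynomials $g$ vanishes and $d\Phi$ has rank $e$.  Choose $e$ tangent vectors
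there with independent images.  Their components are tangent to $E_l$ and to the $U_{j_s}$, so they
are killed by the corresponding matrices $Df$.  This gives a point in the domain of $\Phi^\sharp$.
By (C1) and (C2) its image lies in $\Gamma_{i_t}$, which contradicts (C3).

Conversely, suppose the enclosure is thin.  Present each $E_l$ and $U_j$ by generators $f$ of its
ideal and a polynomial $g$ that vanishes on its singular locus.  Then $V^\sharp$ consists of smooth
points of $V$ with $e$ tangent vectors.  Let $\Gamma_i$ be the closure of the union of the images of
$\Phi^\sharp$, over all routes ending at $i$.  Routes of length $0$ give (C1).  Extending a route by
one step shows that (C2) holds before taking closures, and it then holds afterwards by continuity.
Since every route is thin, $\rank \xi < e$ on the image of every $\Phi^\sharp$.  This is a closed
condition, so (C3) holds.
\end{proof}

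\subsection{From certificates to a bound}

We use the standard facts that the first-order theory of algebraically closed fields of
characteristic zero is complete, is decidable, and has effective quantifier elimination
\cite[Ch.~3]{Marker}.  Fix $n$, $m$ and $d$.  Any list of equations of degree at most $d$ can be
replaced by a basis of its span, so systems of degree at most $d$ are described by tuples of
coefficients of a fixed length.

\begin{lemma}\label{lem:definable}
Each of the following conditions on a tuple of coefficients is expressed by a first-order formula
that can be computed from the integers involved: the tuple describes a system; $U$ is irreducible;
$\delta_t = e$; the system has a certificate of dimension $e$ and size at most $s$.
\end{lemma}

\begin{proof}
Membership in $R_t$, and the conditions (E1), (E2) and (C1)--(C3), are first-order as written.  A
certificate of size at most $s$ has a bounded number of coefficients, over which we can quantify.
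Only dimension and irreducibility need comment.

A constructible set has dimension at least $e$ exactly when its projection to some $e$ coordinates is
dense in $k^e$.  A constructible subset of $k^e$ is dense exactly when $e+1$ translates of it cover
$k^e$.  Indeed, for a dense set, each further general translate lowers the dimension of the uncovered
part.

If a nonempty set $V \subseteq k^N$ is defined by polynomials of degree at most $s$, where $s \ge 1$,
then every union of components of $V$ is defined by polynomials of degree at most $s^N$.  This
follows from B\'ezout's inequality and the fact that an irreducible variety of degree $D$ is cut out
by polynomials of degree at most $D$ \cite{Heintz}.  So $V$ is reducible exactly when there are two
polynomials of degree at most $s^N$ whose product vanishes on $V$ although neither factor does.
\end{proof}

\begin{lemma}\label{lem:baire}
If $N_0 \supseteq N_1 \supseteq \cdots$ are constructible subsets of $\C^M$, then the closure of
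$\bigcap_t N_t$ is the eventual value of $\overline{N_t}$.  In particular, if the intersection is
empty then so is some $N_t$.
\end{lemma}

\begin{proof}
Let $V$ be a component of that eventual value.  Each $N_t$ contains a dense open subset of $V$.  An
irreducible complex variety is not a countable union of proper closed subsets, so
$\bigcap_t N_t$ meets every nonempty open subset of $V$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bound}]
Say that a system is \Define{settled at $s$} if both of the following hold.
\begin{itemize}
\item If $X = k^n$ and $\delta_s \ge 0$, it has a certificate of dimension $\delta_s$ and size at
most $s$.
\item If $U$ is irreducible and $\delta_s \ge 0$, it has a certificate of size at most $s$.
\end{itemize}
By Lemmas~\ref{lem:sound} and~\ref{lem:certificate}, a certificate of dimension $e$ forces
$\delta_t \ge e \ge 0$ for all $t$.  So a system that is settled at $s$ satisfies (a) and (b) with
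$s$ in place of $T$, and it is also settled at every larger $s$.  By Lemmas~\ref{lem:smooth},
\ref{lem:singular} and~\ref{lem:certificate}, every system is settled at some $s$.

Let $N_s$ be the set of complex coefficient tuples that describe a system not settled at $s$.  These
sets are constructible by Lemma~\ref{lem:definable}.  They decrease and have empty intersection, so
one of them is empty by Lemma~\ref{lem:baire}.

The statement that every system of degree at most $d$ is settled at $s$ is a first-order sentence,
computable from $n,m,d,s$.  We test these sentences for $s = 1,2,\dots$, and let $T(n,m,d)$ be the
first $s$ for which the sentence holds in $\C$.  By completeness it then holds in every algebraically
closed field of characteristic zero.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:decide}]
Lemma~\ref{lem:baire}, applied to the sets $X \setminus R_t$, shows that $\dim(X \setminus R)$ is the
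eventual value of $\delta_t$.  In particular $R = X$ exactly when $R_t = X$ for some $t$.  Now apply
Theorem~\ref{thm:bound}.  The conditions $R_T = X$ and $\delta_T = e$ are first-order by
Lemma~\ref{lem:definable}, and effective quantifier elimination gives the remaining claims.
\end{proof}

\subsection{An example}

Apply Lemma~\ref{lem:adjoin} to $Q(y) = y+1$ over $\C$.  The result is the system
\[
(z,y) \mapsto \big(cz,\; c\,(y + 1 + z(w-1))\big), \qquad c = 1 + zv,
\]
whose unreachable states are the points $(0,y)$ with $y \notin \{0,1,2,\dots\}$.

One might hope to prove that this system is not controllable by exhibiting a proper constructible
invariant set containing $x_0$.  There is none.  Its complement would be a nonempty finite subset of
the line $z = 0$ that is closed under $y \mapsto y-1$.

A certificate, on the other hand, is easy to give.  Take $e = 1$, let $S_1$ be the line $z = 0$, and
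let the origin be the only entrance, presented by the equations $z = y = 0$.  Let $\Gamma_1$ be
defined by $z = 0$ and $\xi = 0$.  Condition (C2) holds because the derivatives of $P$ with respect
to $v$ and $w$ vanish on $S_1$.  Thus the reachable points of the line are dense in it, but the
reachable tangent vectors are not dense in its tangent bundle.

If we use $Q(y) = \lambda y + 1$ instead, with $\lambda$ a root of unity of order $N \ge 2$, then
$R = R_N \neq R_{N-1}$.  So even among systems that are reachable in bounded time, the time needed is
not bounded in terms of $n$, $m$ and $d$.  Theorem~\ref{thm:bound} says that controllable systems do
not behave this way.

\subsection{The size of the bound}

A \Define{polynomial automaton} consists of polynomial maps $f_1, \dots, f_q \colon \Q^n \to \Q^n$,
an initial vector $a \in \Q^n$, and an output polynomial $g$.  The zeroness problem asks whether $g$
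vanishes at every vector obtained from $a$ by applying the $f_j$ finitely many times.  Benedikt,
Duff, Sharad and Worrell proved that this problem has no primitive recursive algorithm \cite{BDSW}.

\begin{proposition}
No function $T$ satisfying Theorem~\ref{thm:bound}(a) is primitive recursive.
\end{proposition}

\begin{proof}
Given an automaton with $n \ge 1$, take $X = \C^n$, $U = \{1,\dots,q\} \times \C^n$, $x_0 = a$, and
\[
P\big(x,(j,w)\big) = f_j(x) + g(x)\,w,
\]
made polynomial in $j$ by interpolation.  The degree $d$ of this system is at most $q+1$ plus the
largest degree in the automaton.  If the first nonzero output occurs after $\ell$ steps, then
$R_\ell$ is finite and $R_{\ell+1} = \C^n$.  Hence $\ell < T(n,n+1,d)$.  A primitive recursive $T$
would therefore give a primitive recursive algorithm for zeroness.
\end{proof}

\subsection{Related work}

Sontag and Rouchaleau \cite{SR,Sontag79} observed that, for an equilibrium system, the closures
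$\overline{R_t}$ are irreducible and so stabilize in at most $\dim X$ steps.  We used this in the
proof of Theorem~\ref{thm:no}.  It decides whether the reachable set is dense, but it gives no
information about the complement of a dense reachable set.

Testing the dimension of a reachable set by the rank of the linearized system is the basis of
accessibility theory.  See Jakubczyk and Sontag \cite{JS} for the discrete-time case.  The gap in
difficulty between accessibility and controllability was made precise by Sontag \cite{Sontag88} for
real systems in continuous time.  Our certificates use the same rank test.  They apply it inside the
unreached set, starting from the entrances, and Lemmas~\ref{lem:smooth} and~\ref{lem:singular} show
that this detects every failure of controllability.  Ne\v{s}i\'c and Mareels \cite{NM} applied
Gr\"obner bases and quantifier elimination to the different problem of steering every state of a real
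polynomial system to the origin.

Closed invariant sets are a familiar way to prove that a polynomial program never leaves a variety.
They underlie the decidability of zeroness \cite{BDSW}, and our sets $\Gamma_i$ play the same role.
Hrushovski, Ouaknine, Pouly and Worrell \cite{HOPW} showed that the closure of the reachable set can
be computed for affine programs, but not for polynomial ones.  We never compute such a closure: it is
enough to search for any sets satisfying (C1)--(C3).  Ovchinnikov, Pogudin and Scanlon \cite{OPS}
proved a uniform bound for another question about algebraic dynamics, the existence of an infinite
solution of a system of difference equations.  Obtaining uniform bounds by compactness, as in our
last step, is a standard method \cite{DS}.

\section{Conclusions}\label{conclusions}

Over an algebraically closed field, an equilibrium does not force the reachable states of a
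polynomial system to be reached in bounded time.  For systems on affine space in characteristic zero,
the dimension of the unreached set does stabilize in bounded time, uniformly in the coefficients.
Over $\C$ this is enough to decide controllability.

Our methods leave three questions open.  First, Lemma~\ref{lem:certificate} relies on generic
smoothness, so we have not proved Theorem~\ref{thm:bound} in positive characteristic, although
Section~\ref{enclosures} applies there.  Second, our lower bound for $T$ uses a reducible input set,
and we do not know the true growth of the bound when $U = k^m$.  Third, we do not know whether
controllability is decidable when $X$ is singular and $U$ is reducible, since neither
Lemma~\ref{lem:smooth} nor Lemma~\ref{lem:singular} covers that case.

\end{document}
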